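\documentclass[10pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm1}{Theorem}[section]
\newtheorem{def1}[thm1]{Definition}
\newtheorem{cor1}[thm1]{Corollary}
\newtheorem{prop1}[thm1]{Proposition}
\newtheorem{lem1}[thm1]{Lemma}
\newtheorem{ex1}[thm1]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Connectedness of the $G$-Hilbert scheme]
{Fiber graphs and the connectedness of the $G$-Hilbert scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{$G$-Hilbert scheme, McKay correspondence, lattice ideal,
fiber graph} \subjclass{14C05, 14E16, 13F65}

\begin{abstract}
Let $G \subset \GL_n(K)$ be a finite group. Bridgeland, King and Reid
noted that Nakamura's $G$-Hilbert scheme was not known to be
connected. We show that it need not be. For the cyclic group
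$\frac{1}{20}(1,5,9,13,17)$ it has an isolated point, and there are
disconnected examples with $G$ cyclic in $\GL_n$ for every $n\geq 5$
and in $\SL_n$ for every $n\geq 7$. The number of connected components
can be arbitrarily large, and an irreducible component can be nowhere
reduced. In the opposite direction we prove that the $G$-Hilbert
scheme is connected for every finite abelian subgroup of $\GL_3$. For
abelian groups only dimension four is left undecided.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a finite abelian group and let $A=({\bf a}_1,\ldots,{\bf
a}_n)$ be a list of elements that generate $M$. Let $K$ be an
algebraically closed field, and give $S=K[x_1,\ldots,x_n]$ the
$M$-grading in which $x_i$ has degree ${\bf a}_i$. A {\em cluster} is
a homogeneous ideal $I\subset S$ with
\[ \dim_K (S/I)_{\bf b}=1 \quad \textrm{for all } {\bf b}\in M. \]
One example is the lattice ideal $I_A$, generated by all differences
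of two monomials of equal degree. It contains no monomial. Clusters
are parametrized by a quasi-projective scheme $H_A$. Its points over a
$K$-algebra $\Lambda$ are the graded quotients of $\Lambda\otimes S$
whose graded pieces are locally free of rank one, see \cite{HS}.

When the characteristic does not divide $|M|$, the grading is the same
as a faithful diagonal action of $G=\Hom(M,K^*)$ on $\mathbb{A}^n$.
Then $I_A$ is the ideal of the orbit of $(1,\ldots,1)$, and $H_A$ is
the {\em $G$-Hilbert scheme} $G\textrm{-}\Hilb(\mathbb{A}^n)$. Our
proofs use only the grading, so they hold in every characteristic. For
$M=\mathbb{Z}/r$ we write the group $G$ as $\frac{1}{r}({\bf
a}_1,\ldots,{\bf a}_n)$.

The $G$-Hilbert scheme, defined for any finite $G\subset
\GL_n(\mathbb{C})$, was introduced by Ito and Nakamura \cite{IN} and
is the basic moduli space of the McKay correspondence. For small
subgroups of $\GL_2$ it is the minimal resolution of the quotient
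singularity, see \cite{Is}. For subgroups of $\SL_3$ it is a crepant
resolution, by Nakamura \cite{Na} in the abelian case and by
Bridgeland, King and Reid \cite{BKR} in general. The latter authors
point out that for an arbitrary group the scheme was not known to be
irreducible, or even connected. Craw, Maclagan and Thomas \cite{CMT}
answered the first question with a reducible example in dimension
three, and they showed that the component containing the free orbits
need not be normal. Santos \cite{Sa} found disconnected toric Hilbert
schemes, but there the grading group is infinite and the obstruction
comes from triangulations of a polytope. We know of no earlier
$G$-Hilbert scheme that is disconnected or nonreduced.

In this article we settle the question of connectedness. Our tangent space computation resembles
the method of Charalambous, Katsabekis and Thoma \cite{CKT}. They work
in one fiber of the degree map at a time, use the fact that a variable
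common to two monomials of a fiber can be cancelled, and obtain the
minimal generators of a toric ideal from the connected components of a
graph. In Section \ref{tangentsection} we use a similar cancellation to
attach a graph to a monomial cluster, and we read off the tangent
space of $H_A$ from its components. In Section \ref{starsection} this
gives isolated points of $H_A$, the smallest in dimension five. In
Section \ref{blocksection} we construct connected components of
positive dimension. They give examples in $\GL_n$ for all $n\geq 5$
and in $\SL_n$ for all $n\geq 7$, examples with arbitrarily many
connected components, and a nonreduced example. In Section
\ref{threesection} we prove that $H_A$ is always connected for $n\leq
3$. We do not decide the case $n=4$.

\section{The tangent space at a monomial cluster}\label{tangentsection}

Let $I$ be a cluster generated by monomials and let $\Gamma$ be the
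set of {\em standard} monomials, those outside $I$. Every fiber of the
degree map contains exactly one standard monomial. For a monomial $u$
we denote by $s(u)$ the standard monomial in the fiber of $u$, and we
write $u\equiv v$ when $u$ and $v$ have the same degree. By a {\em
generator} of $I$ we always mean a minimal monomial generator.

Two facts will be used constantly: divisors of standard monomials are
standard, and different standard monomials have different degrees. For
instance, a generator $u$ is coprime to $s(u)$. Otherwise, cancelling
a common variable would give two different standard monomials in one
fiber.

\begin{def1}
The graph $\mathcal{G}(I)$ has the monomials of $I$ as vertices. Let
$u\in I$ be a monomial and $x$ a variable. If $x$ divides $s(xu)$,
then $\{u,xu\}$ is an edge. If $x$ does not divide $s(xu)$, then the
vertex $xu$ is called {\em null}.
\end{def1}

The tangent space of $H_A$ at $I$ is $\Hom_S(I,S/I)_0$, see \cite{HS}.
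Combinatorial descriptions of such spaces appear in \cite{PS, MT} for
toric Hilbert schemes and in \cite{RS} for Hilbert schemes of points.
We need the following variant.

\begin{prop1}\label{tangent}
The dimension of the tangent space of $H_A$ at $I$ is the number of
connected components of $\mathcal{G}(I)$ without a null vertex. Each
of these components contains a generator of $I$.
\end{prop1}

\noindent \textbf{Proof.} A $K$-linear map $I\to S/I$ of degree zero
has the form $u\mapsto c(u)s(u)$ with $c(u)\in K$. It is $S$-linear if
and only if
\[ c(xu)\,s(xu)=c(u)\,x\,s(u) \quad \textrm{in } S/I \]
for all monomials $u\in I$ and all variables $x$. If $x$ divides
$s(xu)$, then $s(xu)/x$ is standard and lies in the fiber of $u$. So
$s(xu)=x\,s(u)$, and the condition reads $c(xu)=c(u)$. If $x$ does not
divide $s(xu)$, then $x\,s(u)\in I$, and the condition reads
$c(xu)=0$. Thus $c$ must be constant on components and zero at null
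vertices, and there is no other condition.

In a component without a null vertex take a monomial with the fewest
factors. If it were $xu$ with $u\in I$, it would be either null or
adjacent to $u$. Hence it is a generator. \qed

\begin{ex1}{\rm
Let $G=\frac{1}{3}(1,2)$ and $I=(x^2,xy,y^2)$. We have $s(x^2y)=x$. So
$x^2y$ is adjacent to $xy$, and it is null because $x^2y=y\cdot x^2$.
The generators $x^2$ and $y^2$ are isolated vertices and are not null.
The tangent space has dimension two, as it must on the minimal
resolution of the $A_2$ singularity.}
\end{ex1}

\section{The $G$-Hilbert scheme need not be connected}\label{starsection}

\begin{def1}
Let $k_1,\ldots,k_n$ be positive integers. We say that $(A;
k_1,\ldots,k_n)$ is a {\em star} if the list
\[ j{\bf a}_i, \qquad 1\leq i\leq n,\quad 1\leq j\leq k_i, \]
contains every nonzero element of $M$ exactly once and does not
contain $0$. The elements $k_i{\bf a}_i$ are the {\em tips}. The star
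is {\em rigid} if $n\geq 3$ and no tip is of the form ${\bf a}_i+{\bf
a}_j$ with $i\neq j$, or of the form $(k_i+1){\bf a}_i$.
\end{def1}

When all $k_i$ are equal, a star is what is called a splitting of $M$
in the theory of lattice tilings by semicrosses, see \cite{SS}. Every
star defines a monomial cluster
\begin{equation}\label{starideal}
I=(x_ix_j \mid i\neq j)+(x_1^{k_1+1},\ldots,x_n^{k_n+1}).
\end{equation}

\begin{thm1}\label{starthm}
Let $n\geq 3$ and let $I$ be the cluster of a star. The dimension of
the tangent space of $H_A$ at $I$ is the number of generators of $I$
whose degree is a tip. In particular $I$ is a reduced isolated point
of $H_A$ if and only if the star is rigid, and in that case $H_A$ is
not connected.
\end{thm1}

\noindent \textbf{Proof.} Let $u$ be a generator and write
$s(u)=x_l^j$ with $0\leq j\leq k_l$. If $j\geq 1$, then $x_l$ does not
divide $u$. If $j=0$, we choose $l$ so that $x_l$ does not divide $u$,
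which is possible since $u$ involves at most two variables.

Suppose that $j<k_l$. Then $s(x_lu)=x_l^{j+1}$, so $\{u,x_lu\}$ is an
edge. Let $y$ be a variable dividing $u$. The monomial $u/y$ is
divisible by a variable other than $x_l$, so $x_lu/y\in I$. As $y$
does not divide $x_l^{j+1}$, the vertex $x_lu=y\cdot(x_lu/y)$ is null.

Suppose that $j=k_l$. Then $x\,s(u)\in I$ for every variable $x$, so
$u$ is not adjacent to any $xu$. Being a generator, $u$ has no other
neighbor and is not null.

Proposition \ref{tangent} now gives the dimension. A point with zero
tangent space is reduced and isolated. Finally $H_A$ also contains the
point $I_A\neq I$. \qed \\

It remains to find rigid stars.

\begin{thm1}\label{mainthm}
Let $r\geq 4$ and let $N\neq 0$ be a finite abelian group of order
prime to $r!$. Let $M=\mathbb{Z}/r\times N$ and let $A$ consist of the
elements ${\bf a}_t=(1,t)$, $t\in N$. Then $H_A$ has an isolated point
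and is not connected.
\end{thm1}

\noindent \textbf{Proof.} Put $k_t=r$ for $t\neq 0$ and $k_0=r-1$. For
$1\leq j\leq r$ multiplication by $j$ is a bijection of $N$. Hence the
elements $j{\bf a}_t$ with $1\leq j\leq r$ and $t\in N$ run through
$M$ exactly once, and the one equal to $0$ is $r{\bf a}_0$. So we have
a star, with $n=|N|\geq 5$.

Its tips are nonzero and have first coordinate $0$ or $r-1$. The sum
of two elements of $A$ has first coordinate $2$. For $t\neq 0$ the
element $(k_t+1){\bf a}_t$ has first coordinate $1$, while $(k_0+1){\bf
a}_0=0$. Since $r\geq 4$, none of these is a tip. Thus the star is
rigid and Theorem \ref{starthm} applies. \qed

\begin{ex1}\label{twenty}{\rm
For $r=4$ and $N=\mathbb{Z}/5$ we obtain the group
\[ G=\tfrac{1}{20}(1,5,9,13,17)\subset \GL_5. \]
The five progressions
\[ \{1,2,3,4\},\ \{5,10,15\},\ \{9,18,7,16\},\ \{13,6,19,12\},\
\{17,14,11,8\} \]
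partition the nonzero residues modulo $20$. The tips are $4,15,16,12$
and $8$. The generators of
\[ I=(x_ix_j \mid i\neq j)+(x_1^5,\,x_2^4,\,x_3^5,\,x_4^5,\,x_5^5) \]
have degrees among $2,6,10,14,18,5$ and $0$. So $I$ is an isolated
point of $G\textrm{-}\Hilb(\mathbb{A}^5)$.}
\end{ex1}

\begin{ex1}\label{twentyfive}{\rm
Let $M=\mathbb{Z}/25$, $A=(1,6,11,16,21,10)$ and $k_i=4$ for all $i$.
The first five progressions cover the residues prime to $5$, and the
last one is $\{10,20,5,15\}$. The tips are $15$ and the residues
congruent to $4$ modulo $5$. The sum of two different elements of $A$
is congruent to $1$ or $2$ modulo $5$, and $5{\bf a}_i\in\{0,5\}$.
Hence this star is rigid.}
\end{ex1}

Example \ref{twenty} also shows that Hartshorne's connectedness
theorem \cite{Ha} does not extend to weighted projective stacks. The
quotient stack $[\mathbb{A}^5/G]$ is open in
$\mathbb{P}(1,5,9,13,17,20)$. Therefore $H_A$ is open in the Hilbert
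space \cite{OS} of closed substacks $Y$ with
$\chi(\mathcal{O}_Y(d))=1$ for all $d$, and that space has an isolated
point too.

\section{Connected components of positive dimension}\label{blocksection}

The proof of Theorem \ref{starthm} factors the monomial $x_lu$ in two
ways. We now do the same over a local ring, which lets us replace the
progressions of a star by pieces that move.

Partition the variables into nonempty {\em blocks} $X_1,\ldots,X_q$,
where $q\geq 3$. Partition $M\setminus\{0\}$ into sets
$D_1,\ldots,D_q$, and assume that the degree of each variable of $X_i$
lies in $D_i$. Let $J$ be the ideal generated by
\begin{enumerate}
\item the products of two variables from different blocks, and
\item for each $i$, the monomials other than $1$ in the variables of
$X_i$ whose degree is not in $D_i$.
\end{enumerate}
The clusters containing $J$ form a closed subscheme $Z$ of $H_A$, and
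$I_A\notin Z$.

\begin{thm1}\label{blockthm}
Suppose that every generator $u$ of $J$ of nonzero degree, say of
degree ${\bf b}\in D_i$, has the following two properties.
\begin{enumerate}
\item[(a)] No variable of $X_i$ divides $u$.
\item[(b)] For every cluster $I\supset J$ there is a variable $x$ with
$x(S/I)_{\bf b}\neq 0$.
\end{enumerate}
Then $Z$ is an open and closed subscheme of $H_A$. If $Z$ is not
empty, then $H_A$ is not connected.
\end{thm1}

\noindent \textbf{Proof.} Let $(\Lambda,\mathfrak{n})$ be the local
ring of $H_A$ at a closed point of $Z$. Let $R$ be the universal
quotient of $\Lambda\otimes S$, and put $\bar R=R/\mathfrak{n}R$.
Choose a basis element $e_{\bf b}$ of each $R_{\bf b}$. For a monomial
$u$ of degree ${\bf b}$ write $u=c(u)e_{\bf b}$ in $R$. The ideal
$\mathfrak{a}\subset\mathfrak{n}$ of $Z$ in $\Lambda$ contains $c(u)$
for all monomials $u\in J$, and it is generated by the $c(u)$ with $u$
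a generator of $J$. We must show that $\mathfrak{a}=0$. By the
definition of $J$,
\begin{equation}\label{support}
w\bar R\subset\bigoplus_{{\bf d}\in D_j}\bar R_{\bf d}
\quad\textrm{for every variable } w\in X_j.
\end{equation}

Let $u$ be a generator of $J$, of degree ${\bf b}$. We claim that
there are a block $X_i$ none of whose variables divides $u$, and a
variable $x\in X_i$ with $x\bar R_{\bf b}\neq 0$. If ${\bf b}\in D_i$,
take $x$ as in (b). By (\ref{support}) the space $\bar R_{\bf b}$ is
spanned by a nonconstant monomial in the variables of $X_i$, so $x\in
X_i$, and (a) gives the claim. If ${\bf b}=0$, choose a block $X_i$
that does not occur in $u$. This is possible because $u$ involves at
most two blocks. Since $\bar R_{\bf d}\neq 0$ for ${\bf d}\in D_i$,
some $x\in X_i$ is nonzero in $\bar R$, and the claim follows again.

Put ${\bf d}={\bf b}+\deg x$. Then ${\bf d}\in D_i$, and $xe_{\bf b}$
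is a basis of $R_{\bf d}$. No variable lies in $J$, so $u=yu'$ with
$y$ a variable and $u'\neq 1$. We have $xy\in J$, and
\[ c(u)\,xe_{\bf b}=xu=u'\cdot xy=c(xy)\,u'e_{\deg (xy)}. \]
The monomial $u'$ contains a variable outside $X_i$. By
(\ref{support}) the element $u'e_{\deg(xy)}$ of $R_{\bf d}$ therefore
vanishes in $\bar R$. Thus $c(u)\in\mathfrak{n}\mathfrak{a}$. It
follows that $\mathfrak{a}=\mathfrak{n}\mathfrak{a}$, and
$\mathfrak{a}=0$ by Nakayama's lemma. \qed

\begin{cor1}\label{alldim}
For every $n\geq 5$ there is a cyclic group $G\subset\GL_n$, and for
every $n\geq 7$ there is a cyclic group $G\subset\SL_n$, such that
$G\textrm{-}\Hilb(\mathbb{A}^n)$ is not connected.
\end{cor1}

\noindent \textbf{Proof.} Take a rigid star and repeat each ${\bf
a}_i$ some number $m_i\geq 1$ of times. Let $X_i$ be the block of
variables of degree ${\bf a}_i$ and let $D_i=\{{\bf
a}_i,\ldots,k_i{\bf a}_i\}$. Then $J$ is generated by the products of
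two variables from different blocks and by the ideals $(X_i)^{k_i+1}$.

If $I\supset J$ is a cluster and $x\in X_i$ is nonzero modulo $I$,
then $x^j$ spans $(S/I)_{j{\bf a}_i}$ for $1\leq j\leq k_i$. So (b)
holds, because no generator of $J$ has a tip as its degree. Condition
(a) holds because the generators of (\ref{starideal}) are coprime to
their standard monomials. Finally $Z$ is not empty, since it contains
the ideal (\ref{starideal}) enlarged by the repeated variables. By
Theorem \ref{blockthm} the scheme is not connected.

Example \ref{twenty} now gives the first statement. Example
\ref{twentyfive} gives the group
\[ \tfrac{1}{25}(1,6,11,16,21,10,10)\subset\SL_7. \]
A further variable of degree $0$ is a scalar modulo any cluster, so
adding one replaces $H_A$ by $H_A\times\mathbb{A}^1$. This gives the
second statement. \qed \\

Let $F_A\subset H_A$ be the closed subscheme on which all nonconstant
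monomials of degree $0$ vanish. It is the scheme-theoretic fiber over
the origin of the Hilbert--Chow morphism $H_A\to\mathbb{A}^n/G$. The
next theorem turns such fibers into unions of connected components.

\begin{thm1}\label{fiberthm}
Let $p\geq 5$ be a prime, let $N\neq 0$ be an elementary abelian
$p$-group, and let $B$ be a list of nonzero elements generating $N$.
Let $M=\mathbb{Z}/p\times N$, and let $A$ consist of the elements
$(1,t)$ with $t\in N$ and the elements $(0,{\bf b})$ with ${\bf b}$ in
$B$. Then $F_B$ is isomorphic to an open and closed subscheme of $H_A$
that does not contain $I_A$.
\end{thm1}

\noindent \textbf{Proof.} Let $x_t$ be the variable of degree $(1,t)$.
Each $x_t$ forms a block by itself, with $D_t=\{j(1,t)\mid 1\leq j\leq
p-1\}$. The remaining variables form one block $Y$, with the set
$\{0\}\times(N\setminus\{0\})$. The generators of $J$ are the $x_sx_t$
with $s\neq t$, the $x_ty$ with $y\in Y$, the $x_t^p$, and some
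monomials of degree $0$ in the variables of $Y$.

In a degree with nonzero first coordinate, $S/J$ is spanned by a
single monomial $x_t^j$ with $j\leq p-1$. So this monomial is nonzero
modulo every cluster containing $J$. Now $x_sx_t\equiv x_l^2$ with
$l=(s+t)/2\notin\{s,t\}$, and $3\leq p-1$. Also $x_ty\equiv x_l$ for
some $l\neq t$. All other generators have degree $0$. Hence (a) and
(b) hold, and $Z$ is open and closed.

The part of $S/J$ in the degrees with first coordinate $0$ is $K[Y]$
modulo its nonconstant monomials of degree $0$, and every $x_t$
annihilates the variables of $Y$. Therefore, over any base ring, the
clusters containing $J$ correspond to the points of $F_B$. \qed

\begin{cor1}
Let $p\geq 5$ be a prime, $k\geq 1$ and $n=(p^k-1)/(p-1)$. There is a
subgroup $G\cong(\mathbb{Z}/p)^k$ of $\GL_n$ such that
$G\textrm{-}\Hilb(\mathbb{A}^n)$ has at least $k$ connected
components.
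\end{cor1}

\noindent \textbf{Proof.} Every cluster degenerates to a monomial
initial ideal, and monomial clusters lie in $F_B$. So $F_B$ meets
every connected component of $H_B$. In Theorem \ref{fiberthm} the
scheme $H_A$ therefore has more connected components than $H_B$. Start
with $N=\mathbb{Z}/p$ and one variable, and iterate. \qed

\begin{cor1}
There is a subgroup $G\cong(\mathbb{Z}/11)^2$ of $\GL_{14}$ such that
$G\textrm{-}\Hilb(\mathbb{A}^{14})$ has an irreducible component that
is nowhere reduced.
\end{cor1}

\noindent \textbf{Proof.} Let $N=\mathbb{Z}/11$ and $B=(4,6,9)$, with
variables $x,y,z$. By Theorem \ref{fiberthm} it is enough to find a
nonempty open subscheme of $F_B$ that is nowhere reduced. The
monomials
\[ 1,\ x,\ x^2,\ x^3,\ x^4,\ y,\ xy,\ x^2y,\ x^3y,\ z,\ xz \]
have the degrees $0,4,8,1,5,6,10,3,7,9,2$. Let $U\subset H_B$ be the
open subscheme on which they form a basis of the quotient. It is
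affine, and its coordinate ring is generated by the coefficients that
express all monomials in this basis. On $U$ we have relations
\[ y^2=\alpha x^3,\quad z^2=\beta x^3y,\quad yz=\lambda x,\quad
x^2z=\mu y,\quad x^5=\nu z,\quad x^4y=\kappa. \]
The left sides generate the ideal of the monomials outside the basis.
They are the leading terms for the weight $(4,6,9)$, refined by the
lexicographic order with $z>y>x$. So these six coefficients generate
the coordinate ring.

Reducing each of $x^5z$, $x^2yz$ and $x^5y$ in two ways gives
\[ \mu=\beta\nu,\qquad \lambda=\alpha\mu,\qquad \kappa=\nu\lambda. \]
Hence $(\alpha,\beta,\nu)$ is a closed embedding $U\to\mathbb{A}^3$.
The orbit of a point $(x,y,z)$ of the torus lies in $U$ and has the
coordinates $y^2/x^3$, $z^2/(x^3y)$, $x^5/z$. These three exponent
vectors have determinant $11$. So the image is dense and
$U=\mathbb{A}^3$. Moreover the three vectors are a basis of the
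lattice of Laurent monomials of degree $0$.

It follows that a nonconstant monomial $x^iy^jz^k$ of degree $0$ is
equal on $U$ to a monomial $\alpha^a\beta^b\nu^c$. Comparing weights
gives $11c=4i+6j+9k$. Since $11$ is not a nonnegative integer
combination of $4$, $6$ and $9$, we get $c\geq 2$. On the other hand
$x^4y=\alpha\beta\nu^2$. Thus the part of $F_B\cap U$ where
$\alpha\beta\neq 0$ is $\Spec
K[\alpha^{\pm1},\beta^{\pm1},\nu]/(\nu^2)$. \qed

\section{The $G$-Hilbert scheme of an abelian subgroup of $\GL_3$ is
connected}\label{threesection}

In this section $S=K[x,y,z]$ and $I$ is a monomial cluster. We will
move $I$ inside its connected component so that its standard monomials
contain more and more factors $x$. The moves are the flips of Maclagan
and Thomas \cite{MT}. The work lies in showing that a suitable flip
always exists.

Call a monomial $u\in I$ {\em free} if, whenever $m$ is a monomial
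with $m\,s(u)\in\Gamma$, no generator other than $u$ divides $mu$.
Taking $m=1$ shows that a free monomial is a generator. Let
$\epsilon(I)$ be the sum of the exponents of $x$ in all standard
monomials.

\begin{lem1}\label{flip}
Let $u$ be free and divisible by $x$, and let $v=s(u)\neq 1$. Then the
connected component of $H_A$ that contains $I$ contains a monomial
cluster $I'$ with $\epsilon(I')>\epsilon(I)$.
\end{lem1}

\noindent \textbf{Proof.} Let $I_t$ be generated by $u-tv$ and the
other generators of $I$. We check that these form a Gr\"obner basis
for a term order with $u>v$. The S-polynomial of $u-tv$ and a
generator $g\neq u$ is a multiple of $mv$, where
$m=\mathrm{lcm}(u,g)/u$. Since $u$ is free, $mv$ is divisible by a
generator. This generator is not $u$: otherwise $u$ would divide $m$,
so $u^2$ would divide $\mathrm{lcm}(u,g)$, and $u$ would divide $g$.
Hence $I_t$ is a family of clusters over $\mathbb{A}^1$, with $I_0=I$.

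As $v\neq 1$ is coprime to $u$, there is also a term order with $v>u$.
Let $I'$ be the initial ideal of $I_1$ for this order. It is a cluster
in the same connected component. A standard monomial of $I'$ is
nonzero modulo $I_1$, so repeatedly replacing a factor $u$ by $v$
turns it into the standard monomial of $I$ of the same degree. Each
replacement lowers the exponent of $x$. At least one replacement
occurs, because $v\in I'\setminus I$. \qed \\

Let $\Gamma_0$ be the set of standard monomials not divisible by $x$.

\begin{def1}
A {\em step} is a pair $(u,v)$ of coprime monomials such that $u\equiv
v$, $x$ divides $u$, and both $u/x$ and $v$ are standard. We call $v$
its {\em anchor}. Its {\em tile} is the set
\[ \{mv \mid mv\in\Gamma_0 \textrm{ and } mu/x\in\Gamma\}. \]
The step is {\em closed} if its tile contains all multiples of $v$ in
$\Gamma_0$, and {\em free} if $u$ is free.
\end{def1}

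In a step we have $u\in I$ and $v=s(u)$. Every generator $g$ divisible
by $x$ gives a step $(g,s(g))$. The tiles have two basic properties.
\begin{enumerate}
\item[(T1)] They partition $\Gamma_0$. Indeed, for $w\in\Gamma_0$
there is a unique $w'\in\Gamma$ with $xw'\equiv w$, and $w$ lies in
the tile of $(u,v)$ if and only if $u/v=xw'/w$.
\item[(T2)] A tile contains its anchor $v$. If it contains $w$, then
it contains every multiple of $v$ that divides $w$.
\end{enumerate}

Let $x^r$ be the power of $x$ that is a generator, and put
$v_0=s(x^r)=y^cz^d$. We call $(x^r,v_0)$ the {\em pure step}. By
coprimality, every other step with anchor different from $1$ is one of
the following, where $e,f\geq 1$ and $1\leq b\leq r$:
\[ \textrm{a $z$-step } (x^by^e,z^f),\qquad
\textrm{a $y$-step } (x^bz^e,y^f). \]
In particular, unless a step is a $y$-step, the exponent of $y$ in its
anchor is at most $c$. The same holds for $z$ and $d$. Everything
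below remains true when $y$ and $z$ are interchanged.

\begin{lem1}\label{obstruction}
If the pure step is closed, then it is free. If a $z$-step
$(x^by^e,z^f)$ is closed but not free, then there is a generator
$g=x^pz^k$, with $p\geq b$ and $s(g)=y^jz^h$, such that:
\begin{enumerate}
\item[(i)] $x^{p-b}z^{f+k}\in\Gamma$;
\item[(ii)] $y^{e+j}\notin\Gamma$ and $j\geq 1$, so $(g,s(g))$ is the
pure step or a $y$-step;
\item[(iii)] every tile containing a multiple of $s(g)$ has an anchor
divisible by $y^j$.
\end{enumerate}
\end{lem1}

\noindent \textbf{Proof.} Let $(u,v)$ be closed and not free, where
$u=x^bw$ and $x$ does not divide $w$. There are a monomial $m$ with
$mv\in\Gamma$ and a generator $g\neq u$ dividing $mu$. Write
$m=x^im_0$ and $g=x^pw'$, with $m_0$ and $w'$ prime to $x$. Since the
step is closed, $m_0u/x$ is standard, and so $b\leq p\leq b+i$. The
monomial $w$ does not divide $w'$, because $u$ does not divide $g$. In
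particular $w\neq 1$, which proves the first statement.

Now let $u=x^by^e$ and $v=z^f$. Then $g=x^py^{e_0}z^k$ with $e_0<e$,
and $z^k$ divides $m_0$. So $x^{p-b}z^{f+k}$ divides $mv$, which gives
(i).

Write $s(g)=y^jz^h$. It is the anchor of another step and $(u,v)$ is
closed, so $h<f$. From $u\equiv v$ and $g\equiv s(g)$ we get
\[ x^{p-b}z^{f+k-h}\equiv y^{e-e_0+j}. \]
The left side is standard, hence the right side is not. But $y^e$
divides $u/x$ and is standard. So $j\geq 1$. Then $e_0=0$ by
coprimality, and (ii) follows.

Suppose that (iii) fails for a step with anchor $y^{c'}z^{f'}$, where
$c'<j$. This anchor does not divide $s(g)$, by (T1) and (T2). So
$f'>h$, and the step has the form $(x^{b'}y^{e'},y^{c'}z^{f'})$. Also
$f'\leq f$, because $(u,v)$ is closed. By (T2) the tile contains
$y^jz^{f'}$. With $E=e'+j-c'\geq 1$ this gives
\[ x^{b'-1}y^E\in\Gamma,\qquad
x^{b'}y^E\equiv y^jz^{f'}\equiv x^pz^{k+f'-h}. \]
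If $b'\geq b$, cancel $x^{\min(b',p)}$ from the two outer monomials.
What remains of the first divides $x^{b'-1}y^E$, and what remains of
the second divides $x^{p-b}z^{f+k}$. We obtain two different standard
monomials of the same degree, which is impossible.

If $b'<b$, the step is not the pure one, so $c'=0$. Then $y^{e'+j}$ is
standard, and (ii) gives $e'<e$. Hence $x^{b-b'}y^{e-e'}\equiv
z^{f-f'}$. The left side divides $u/x$ and the right side divides $v$,
so this is impossible too. \qed

\begin{prop1}\label{product}
Suppose that no step with anchor different from $1$ is free. Then
$x^r\equiv 1$ and $\Gamma=\{x^iw \mid 0\leq i<r,\ w\in\Gamma_0\}$.
\end{prop1}

\noindent \textbf{Proof.} If the pure step is closed, it is free by
Lemma \ref{obstruction}. Then $v_0=1$, its tile is all of $\Gamma_0$,
and the conclusion holds. So we assume that the pure step is not
closed and derive a contradiction.

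We say that a step other than the pure one {\em interferes} if its
tile contains a multiple of $v_0$. Such a step exists. Its anchor does
not divide $v_0$, so it is a $y$-step with anchor $y^l$, $l>c$, or a
$z$-step with anchor $z^l$, $l>d$. The {\em last} $y$-step is the
$y$-step with the largest anchor, and the last $z$-step is defined in
the same way. We use two observations.

\begin{enumerate}
\item[(A)] {\em Let $y^l$ be the anchor of a $y$-step. If every tile
containing a multiple of $y^l$ belongs to a $y$-step, then the last
$y$-step is closed.}

Indeed, let $y^f$ be the last anchor. A tile containing a multiple of
$y^f$ belongs to a $y$-step, so its anchor divides $y^f$, and it
contains $y^f$ by (T2).

\item[(B)] {\em Let a $y$-step with anchor $y^l$, $l>c$, have
$y^lz^{h}$ in its tile, where $h\geq d$. If no $z$-step with anchor
$z^{f'}$, $f'>h$, interferes, then the hypothesis of {\rm (A)} holds.}

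Indeed, consider a step that is not a $y$-step and has a multiple of
$y^l$ in its tile. Its anchor is $y^{c'}z^{f'}$ with $c'\leq c$, and
its tile contains $y^lz^{f'}$. By (T1) and (T2) we have $f'>h\geq d$.
So it is a $z$-step and it interferes, contrary to the assumption.
\end{enumerate}

First we show that one of the two last steps is closed and has an
anchor that does not divide $v_0$. By symmetry we may assume that some
$z$-step interferes. Take the one with the largest anchor $z^h$. Then
$h>d$, and its tile contains $y^cz^h$. If all tiles containing a
multiple of $z^h$ belong to $z$-steps, the last $z$-step is closed by
(A). Otherwise some step that is not a $z$-step has such a tile. If
$l$ is the exponent of $y$ in its anchor, this tile contains $y^lz^h$.
By (T1) and (T2) we have $l>c$, so the step is a $y$-step. By (B) and
(A) the last $y$-step is closed.

After interchanging $y$ and $z$ if necessary, the last $z$-step
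$(x^by^e,z^f)$ is closed and $f>d$. It is not free, so Lemma
\ref{obstruction} provides a generator $g=x^pz^k$, and an exponent $j$
as in (ii).

Next we show that the last $y$-step $(x^{\bar b}z^{\bar e},y^{\bar
f})$ exists and is closed, with $\bar f>c$ and $\bar f\geq j$. If
$j>c$, then $(g,y^j)$ is a $y$-step, and (iii) shows that (A) applies
with $l=j$. If $j\leq c$, then $s(g)$ divides $v_0$, and by (iii) no
$z$-step interferes. Hence some $y$-step interferes, and (B) applies
to it with $h=d$.

This $y$-step is not free either. Lemma \ref{obstruction}, with $y$
and $z$ interchanged, provides a generator $\bar g=x^{\bar p}y^{\bar
k}$ with
\[ x^{\bar p-\bar b}y^{\bar f+\bar k}\in\Gamma,\qquad
z^{\bar e+\bar\jmath}\notin\Gamma, \]
where $\bar\jmath$ is the exponent of $z$ in $s(\bar g)$. As $\bar g$
belongs to the pure step or to a $z$-step, $\bar\jmath\leq f$. The
situation is now symmetric in $y$ and $z$.

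If $g=\bar g=x^r$, then (iii), applied to both, shows that no step
interferes. This is a contradiction. So by symmetry we may assume that
$g\neq x^r$, and then $g=x^pz^k\equiv y^j$. Since $z^{f+k}$ is
standard and $z^{\bar e+\bar\jmath}$ is not, $k<\bar e$. Since $g$
does not divide the standard monomial $x^{\bar b-1}z^{\bar e}$, we get
$p\geq\bar b$. Comparing the two $y$-steps gives
\[ x^{p-\bar b}y^{\bar f-j}\equiv z^{\bar e-k}. \]
The right side is standard, so the left side is not. But $x^{\bar
p-\bar b}y^{\bar f}$ is standard, and therefore $\bar p<p$. In
particular $\bar p<r$, so $\bar g\neq x^r$. The same argument with the
roles reversed now gives $p<\bar p$, a contradiction. \qed

\begin{thm1}\label{threethm}
If $n\leq 3$, then $H_A$ is connected. Thus
$G\textrm{-}\Hilb(\mathbb{A}^3)$ is connected for every finite abelian
group $G\subset\GL_3(\mathbb{C})$.
\end{thm1}

\noindent \textbf{Proof.} Maclagan and Smith \cite{MS} proved that
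every multigraded Hilbert scheme of a polynomial ring in two variables
is smooth and irreducible. The case $n=1$ is trivial, so let $n=3$.

Each connected component of $H_A$ contains a monomial cluster, namely
an initial ideal of any of its points. In a given component choose one
with $\epsilon(I)$ maximal. By Lemma \ref{flip} and Proposition
\ref{product} we have $I=(x^r)+\bar IS$, where $x^r\equiv 1$ and $\bar
I$ is a monomial ideal of $K[y,z]$. The family $(x^r-t)+\bar IS$ joins
$I$ to the cluster $(x^r-1)+\bar IS$.

The integer $r$ is the order of ${\bf a}_1$. So $\bar I$ is a cluster
for the group $\bar M=M/\langle{\bf a}_1\rangle$ and the image $\bar
A$ of $({\bf a}_2,{\bf a}_3)$. Let $K[M]$ be the group algebra, with
basis $\tau^{\bf b}$. To the quotient $\bar R$ by a cluster for $\bar
A$, over any base ring, we associate the algebra
\[ R=\bigoplus_{{\bf b}\in M}\bar R_{\bar{\bf b}}\,\tau^{\bf b}
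\subset \bar R\otimes K[M]. \]
It is generated by $\tau^{{\bf a}_1}$, $y\tau^{{\bf a}_2}$ and
$z\tau^{{\bf a}_3}$, and its graded pieces have rank one. This defines
a morphism $H_{\bar A}\to H_A$. It sends $\bar I$ to $(x^r-1)+\bar IS$
and $I_{\bar A}$ to $I_A$. Since $H_{\bar A}$ is connected, the given
component contains $I_A$. \qed \\

By Corollary \ref{alldim} and Theorem \ref{threethm}, the $G$-Hilbert
scheme is connected for all finite abelian subgroups of $\GL_n$ when
$n\leq 3$, and this fails for every $n\geq 5$. We do not know the
answer for $n=4$, nor whether Theorem \ref{threethm} extends to all
nonabelian subgroups of $\GL_3$.

\begin{thebibliography}{99}

\bibitem{BKR} T. Bridgeland, A. King and M. Reid, {\em The McKay
correspondence as an equivalence of derived categories}, J. Amer.
Math. Soc. {\bf 14} (2001), 535--554.

\bibitem{CKT} H. Charalambous, A. Katsabekis and A. Thoma, {\em
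Minimal systems of binomial generators and the indispensable complex
of a toric ideal}, Proc. Amer. Math. Soc. {\bf 135} (2007),
3443--3451.

\bibitem{CMT} A. Craw, D. Maclagan and R. R. Thomas, {\em Moduli of
McKay quiver representations II: Gr\"obner basis techniques}, J.
Algebra {\bf 316} (2007), 514--535.

\bibitem{HS} M. Haiman and B. Sturmfels, {\em Multigraded Hilbert
schemes}, J. Algebraic Geom. {\bf 13} (2004), 725--769.

\bibitem{Ha} R. Hartshorne, {\em Connectedness of the Hilbert scheme},
Publ. Math. Inst. Hautes \'Etudes Sci. {\bf 29} (1966), 5--48.

\bibitem{Is} A. Ishii, {\em On the McKay correspondence for a finite
small subgroup of $\GL(2,\mathbb{C})$}, J. Reine Angew. Math. {\bf
549} (2002), 221--233.

\bibitem{IN} Y. Ito and I. Nakamura, {\em McKay correspondence and
Hilbert schemes}, Proc. Japan Acad. Ser. A Math. Sci. {\bf 72} (1996),
135--138.

\bibitem{MS} D. Maclagan and G. G. Smith, {\em Smooth and irreducible
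multigraded Hilbert schemes}, Adv. Math. {\bf 223} (2010), 1608--1631.

\bibitem{MT} D. Maclagan and R. R. Thomas, {\em Combinatorics of the
toric Hilbert scheme}, Discrete Comput. Geom. {\bf 27} (2002),
249--272.

\bibitem{Na} I. Nakamura, {\em Hilbert schemes of abelian group
orbits}, J. Algebraic Geom. {\bf 10} (2001), 757--779.

\bibitem{OS} M. Olsson and J. Starr, {\em Quot functors for
Deligne--Mumford stacks}, Comm. Algebra {\bf 31} (2003), 4069--4096.

\bibitem{PS} I. Peeva and M. Stillman, {\em Toric Hilbert schemes},
Duke Math. J. {\bf 111} (2002), 419--449.

\bibitem{RS} R. Ramkumar and A. Sammartano, {\em On the tangent space
to the Hilbert scheme of points in $\mathbb{P}^3$}, Trans. Amer. Math.
Soc. {\bf 375} (2022), 6179--6203.

\bibitem{Sa} F. Santos, {\em Non-connected toric Hilbert schemes},
Math. Ann. {\bf 332} (2005), 645--665.

\bibitem{SS} S. K. Stein and S. Szab\'o, {\em Algebra and Tiling},
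Carus Mathematical Monographs 25, Mathematical Association of America,
1994.

\end{thebibliography}

\end{document}
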